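\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{pro}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem*{dei}{\sc Definition}
\newtheorem*{rem}{\sc Remark}
\newtheorem*{ex}{\sc Examples}

\newcommand{\Sy}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\B}{\bar{\mathcal{B}}}
\newcommand{\ac}{\textrm{!`}}

\title{Koszul operads with differentially transcendental Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M70 (16S37, 12H05, 05A15)}

\begin{document}

\begin{abstract}
The Poincar\'e series of the usual Koszul operads satisfy algebraic differential equations. We show that this fails for finitely generated Koszul operads in general, and also for operads with a finite Gr\"obner basis. It holds for all binary operads with a quadratic Gr\"obner basis.
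\end{abstract}

\maketitle

\section*{Introduction}

A Koszul algebra, as defined by S. Priddy in 1970 \cite{Priddy}, comes with a dual coalgebra, and the two Hilbert series determine each other. A. Polishchuk and L. Positselski conjectured that these series are rational when the algebra is finitely generated (\emph{cf.} \cite{PP}).\\

V. Ginzburg and M. Kapranov carried the duality over to binary operads in 1994 \cite{GK}. The series of an operad $\Po$ is
$$f_\Po(x)=\sum_{m\ge1}\dim\Po(m)\,\frac{x^m}{m!}.$$
It is seldom rational: commutative algebras give $e^x-1$ and Lie algebras give $-\log(1-x)$. But the classical examples are \emph{differentially algebraic}, which means that they satisfy a polynomial differential equation.\\

A. Khoroshkin and D. Piontkovski \cite{KP} proved this property for operads having a finite Gr\"obner basis which is \emph{shuffle regular}: its set of leading monomials is stable under relabelling of the leaves. They proposed conjectural extensions of this theorem, in which differential algebraicity takes the place of rationality (\emph{cf.} also P. Laubie \cite{Laubie}). Two questions arise for a finitely generated symmetric operad $\Po$.
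\begin{itemize}
\item[(K)] If $\Po$ is Koszul, is $f_\Po$ differentially algebraic?
\item[(G)] If $\Po$ has a finite Gr\"obner basis, is $f_\Po$ differentially algebraic?
\end{itemize}
The first one is the operadic counterpart of the conjecture of Polishchuk and Positselski.\\

We answer both questions in the negative. For every $q\ge2$, we construct a Koszul operad $\Po_q$ with $q$ ternary operations and a quadratic Gr\"obner basis. The main theorem (Theorem~\ref{main}) states that the series $f_{\Po_q}$, together with all their derivatives, are algebraically independent over $\CC(x)$. So the answer to (K) stays negative if finitely many further functions, and their derivatives, are allowed in the coefficients of the equations.

We also give a Koszul counterexample with a single operation, of arity $4$, and a counterexample to (G) with binary operations and relations of weight at most $3$. On the other hand, we prove that the series of a binary operad with a quadratic Gr\"obner basis is always differentially algebraic, with no regularity hypothesis (Theorem~\ref{positive}). Hence neither the arity of $\Po_q$ nor the weight of the binary example can be lowered in a counterexample to (G).\\

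We work in the setting of the Koszul duality of B. Vallette \cite{Vallette}. In that theory the weight is a grading independent of the arity, Koszulness is read on the bar construction weight by weight, and the weight has its own variable in the Poincar\'e series. Its functional equation lets us treat the Koszul duals $\Po_q^{\ac}$. The bar construction of our operads splits into bar constructions of twisted associative algebras. Such algebras have a Segre product along the weight, which preserves Koszulness and adds the arities. It produces Hadamard products of series, and in particular Borel transforms.

The remaining difficulty is analytic. The Borel transforms that we meet are infinite sums of exponentials. A. Ostrowski's theorem on Dirichlet series \cite{Ostrowski} deals with exponents which tend to infinity, whereas ours tend to $0$. We prove that sums of this second kind are never differentially algebraic (Theorem~\ref{expsums}).\\

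Several ingredients come from earlier work. The Koszulness of Segre products of algebras is due to J. Backelin and R. Fr\"oberg \cite{BF}. Operads were built from algebras, in a similar spirit, by V. Dotsenko \cite{Dotsenko}, and A. Khoroshkin \cite{Khoroshkin} uses twisted algebras to prove the Koszulness of properads. Gr\"obner bases for operads are those of V. Dotsenko and A. Khoroshkin \cite{DK}.\\

At the end of the paper, we apply the same method to permutations. We obtain a finite set of consecutive patterns whose avoiders are counted by a series which is not differentially algebraic.

\section*{Conventions}

The ground field $k$ has characteristic $0$. Operads are symmetric, with $\Po(0)=0$ and $\Po(1)=k$.

\subsection{$\Sy$-modules}
We view an $\Sy$-module as a functor on finite sets and bijections. The tensor product is $(M\otimes N)(I)=\bigoplus_{I=J\sqcup J'}M(J)\otimes N(J')$. For a finite dimensional vector space $V$, we put
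$$M[V]=\bigoplus_m M(m)\otimes_{\Sy_m}V^{\otimes m}.$$
The functor $M\mapsto M[V]$ is exact and symmetric monoidal, and $M=0$ if $M[V]=0$ for every $V$.

\subsection{Weight and series}
The Poincar\'e series of a weight graded $\Sy$-module $M=\bigoplus_nM^{(n)}$ is
$$f_M(x,z)=\sum_{m,n}\dim M^{(n)}(m)\,\frac{x^m}{m!}\,z^n,\qquad f_M(x)=f_M(x,1).$$
One has $f_{M\otimes N}=f_Mf_N$.

\subsection{Koszul operads}
A connected weight graded operad $\Po$ is \emph{Koszul} if, for every $n$, the homology of the weight $n$ part of its bar construction $\B(\Po)$ is concentrated on the trees with $n$ vertices. This homology is the Koszul dual $\Po^{\ac}$. By \cite{Vallette}, a Koszul operad is quadratic. If it is finitely generated, then, whatever the arities of its generators,
\begin{equation}\label{functional}
f_{\Po^{\ac}}\big(f_\Po(x,z),-z\big)=x.
\end{equation}

\subsection{Differential algebra}
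Power series $f_1,\ldots,f_r$ are \emph{differentially independent} if the derivatives $f_j^{(i)}$, $i\ge0$, are algebraically independent over $\CC(x)$. For $r=1$, we say that $f_1$ is \emph{differentially transcendental}. We use the following standard facts. The first two follow from the invariance of the differential transcendence degree under differentially algebraic extensions (\emph{cf.} \cite{Kolchin}, Chapter II), and the others from the chain rule and a count of transcendence degrees.
\begin{itemize}
\item[(D1)] One may replace $\CC(x)$ by $\CC$ in the definition.
\item[(D2)] The $f_j$ are differentially independent if and only if the $f_j'$ are.
\item[(D3)] For $m\ge1$, the $f_j$ are differentially independent if and only if the $xf_j(x^m)$ are.
\item[(D4)] Differentially algebraic series form a $\CC[x]$-algebra. It is stable under the substitutions $x\mapsto cx$ and under compositional inversion.
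\end{itemize}

\section{Twisted algebras}

This section collects the Koszul twisted algebras that we need and computes their series.

\subsection{Koszul twisted algebras}

\begin{dei}[Twisted algebra]
A \emph{twisted algebra} is a weight graded monoid $A=\bigoplus_{n\ge0}A^{(n)}$ for the tensor product of $\Sy$-modules. We require that $A^{(0)}$ be $k$ in arity $0$ and that each $A^{(n)}$ have finite total dimension. We write $\bar A=\bigoplus_{n\ge1}A^{(n)}$. The algebra is \emph{reduced} if $\bar A(0)=0$.
\end{dei}

The bar construction of $A$ is $\B(A)=\bigoplus_{s\ge0}(\Sigma\bar A)^{\otimes s}$, with the usual differential.

\begin{dei}[Koszul twisted algebra]
A twisted algebra $A$ is \emph{Koszul} if, for every $n$, the homology of $\B(A)^{(n)}$ is concentrated in degree $s=n$. We denote this homology by $A^{\ac}$.
\end{dei}

\begin{lem}\label{evaluation}
A twisted algebra $A$ is Koszul if and only if the graded algebra $A[V]$ is Koszul for every $V$. In this case, $f_A(x,z)\,f_{A^{\ac}}(x,-z)=1$.
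\end{lem}

\begin{proof}
The first assertion follows from the isomorphism $H_*(\B(A))[V]\cong H_*(\B(A[V]))$. The Euler characteristic of $\B(A)$, taken in each arity and weight, is $\sum_s(1-f_A)^s=1/f_A$. When $A$ is Koszul, the Euler characteristic of the homology is $f_{A^{\ac}}(x,-z)$.
\end{proof}

We recall a classical theorem on ordinary algebras (\emph{cf.} \cite{Priddy}, \cite{BF} and \cite{PP}, Chapters 2 and 3).

\begin{thm}\label{classical}
Tensor, symmetric and exterior algebras are Koszul. If $C$ and $C'$ are finitely generated Koszul algebras, then so are the quadratic dual of $C$, the Veronese algebra $\bigoplus_nC^{(2n)}$, the free product $C*C'$ and the Segre product $\bigoplus_nC^{(n)}\otimes C'^{(n)}$.
\end{thm}

\begin{ex}
The following twisted algebras are reduced. They are Koszul by Lemma~\ref{evaluation} and Theorem~\ref{classical}.
\begin{itemize}
\item Let $S$ be the twisted algebra such that $S[V]$ is the symmetric algebra on $V$. Its weight $n$ part is the trivial representation of $\Sy_n$, so $f_S=e^{xz}$.

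\item Let $A_q$ be the free product of $q$ copies of $S$. In weight $n\ge1$, its Koszul dual is the sum of $q$ copies of the Koszul dual of $S$. Thus $f_{A_q^{\ac}}=1+q(e^{xz}-1)$, and the numbers $a_{q,n}=\dim A_q^{(n)}(n)$ are given by
\begin{equation}\label{aq}
\sum_{n\ge0}a_{q,n}\frac{x^n}{n!}=\frac1{qe^{-x}-q+1}.
\end{equation}

\item Let $E$ be the twisted algebra such that $E[V]$ has generators $\Lambda^2V$, in weight $1$, and relations $\Lambda^4V\subset\Lambda^2V\otimes\Lambda^2V$. The algebra $E[V]$ is the quadratic dual of $\bigoplus_n\Lambda^{2n}V^*$. Hence the weight $n$ part of $E^{\ac}$ is a line in arity $2n$, and $f_E=1/\cos(x\sqrt z)$. Therefore $\dim E^{(n)}(2n)=e_{2n}$, where the Euler numbers $e_n$ are defined by
$$\sum_ne_n\frac{x^n}{n!}=\sec x+\tan x.$$
\end{itemize}
\end{ex}

\subsection{Segre product}

\begin{dei}[Segre product]
The \emph{Segre product} of two twisted algebras is
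$$A\odot A'=\bigoplus_nA^{(n)}\otimes A'^{(n)}.$$
It is a subalgebra of $A\otimes A'$, and we give the weight $n$ to its $n^{\rm th}$ summand.
\end{dei}

\begin{pro}\label{segre}
If $A$ and $A'$ are Koszul, then $A\odot A'$ is Koszul. Its series is the Hadamard product of $f_A$ and $f_{A'}$ with respect to $z$.
\end{pro}

\begin{proof}
The algebra $(A\odot A')[V]$ is the Segre product of $A[V]$ and $A'[V]$, so Lemma~\ref{evaluation} and Theorem~\ref{classical} apply. The second assertion is the formula $f_{M\otimes N}=f_Mf_N$ in each weight.
\end{proof}

In particular, the Segre product with $S$ multiplies the coefficient of $z^n$ by $x^n/n!$. This is a Borel transform.

\section{The operad of a twisted algebra}

We turn a reduced twisted algebra into an operad by letting it act on one distinguished variable. Then we show that this construction preserves Koszulness.

\subsection{Definition}

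\begin{dei}[The operad $\Oo(A)$]
Let $A$ be a reduced twisted algebra. We put
$$\Oo(A)(I)=\bigoplus_{i\in I}A(I\setminus\{i\}).$$
An element of the summand $i$ is written $(a;i)$, and $i$ is its \emph{marked input}. The unit is given by $1\in A^{(0)}$. For $a,b\in\bar A$, the partial compositions are
$$(a;i)\circ_j(b;l)=\begin{cases}(ab;l)&\text{if }j=i,\\0&\text{if }j\ne i.\end{cases}$$
\end{dei}

The sequential axiom follows from the associativity of $A$. For three elements of positive weight, both sides of the parallel axiom vanish, because only one input is marked. So $\Oo(A)$ is a connected weight graded operad, and
\begin{equation}\label{seriesO}
f_{\Oo(A)}(x,z)=x\,f_A(x,z).
\end{equation}

\subsection{Bar construction}

\begin{thm}\label{transfer}
If $A$ is a reduced Koszul twisted algebra, then $\Oo(A)$ is a finitely generated Koszul operad.
\end{thm}

\begin{proof}
The complex $\B(\Oo(A))$ is a direct sum over rooted trees with labelled leaves and with one marked input at each vertex. A vertex whose set of unmarked inputs is $J$ carries an element of $\Sigma\bar A(J)$. Call an internal edge \emph{marked} if it is the marked input of a vertex. Only the contractions of marked edges contribute to the differential.

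The marked edges split the set of vertices into maximal chains, possibly of one vertex. Contract each chain to a point. This gives a tree $\tau$ in which the marked input of every vertex is a leaf, and the differential does not change $\tau$.

Let $J_\nu$ be the set of unmarked inputs of a vertex $\nu$ of $\tau$. It is not empty, since $A$ is reduced. A chain of $s$ vertices above $\nu$ amounts to an ordered decomposition $J_\nu=J_1\sqcup\cdots\sqcup J_s$, and it carries an element of $\Sigma\bar A(J_1)\otimes\cdots\otimes\Sigma\bar A(J_s)$. Contracting one of its edges multiplies two adjacent factors. Hence we have an isomorphism of complexes
$$\B(\Oo(A))\cong\bigoplus_\tau\ \bigotimes_{\nu\in\tau}\B(A)(J_\nu),$$
which respects the weight and the degree. The homology of each factor lies in degree equal to the weight. By the K\"unneth formula, the same holds for the whole complex. So $\Oo(A)$ is Koszul. In particular it is generated by its weight $1$ part, which is finite dimensional.
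\end{proof}

\subsection{Examples}

\begin{dei}[The operads $\Po_q$ and $\Qo$]
We put $\Po_q=\Oo(A_q\odot S)$, for $q\ge1$, and $\Qo=\Oo(E\odot S)$.
\end{dei}

Proposition~\ref{segre}, Theorem~\ref{transfer} and formula~\eqref{seriesO} give the following result.

\begin{cor}\label{koszul}
The operads $\Po_q$ and $\Qo$ are Koszul. Their series are $f_{\Po_q}(x)=xF_q(x^2)$ and $f_\Qo(x)=x\Phi(x^3)$, where
$$F_q(t)=\sum_{n\ge0}\frac{a_{q,n}}{n!}\,\frac{t^n}{n!}\qquad\text{and}\qquad\Phi(t)=\sum_{n\ge0}\frac{e_{2n}}{(2n)!}\,\frac{t^n}{n!}.$$
\end{cor}

The operad $\Qo$ is generated by one operation of arity $4$, which is antisymmetric in two of its inputs.

The operad $\Po_q$ is generated by $q$ ternary operations $[u,v;x]_i$ without symmetry. The input $u$ comes from $A_q$, the input $v$ comes from $S$, and $x$ is marked. In weight $n$, it is spanned by the \emph{combs}
$$[u_1,v_1;[u_2,v_2;\cdots[u_n,v_n;x]_{i_n}\cdots]_{i_2}]_{i_1}.$$
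By construction, a basis is given by the classes of combs under the following moves: one may permute the $v$'s arbitrarily, and one may permute the $u$'s within a run of consecutive equal indices. Therefore $\Po_q$ is presented by these relations:
\begin{itemize}
\item[(R1)] the substitution of an operation for $u$ or for $v$ gives $0$,
\item[(R2)] $[u,v;[u',v';x]_j]_i=[u,v';[u',v;x]_j]_i$, for all $i$ and $j$,
\item[(R3)] $[u,v;[u',v';x]_i]_i=[u',v;[u,v';x]_i]_i$, for all $i$.
\end{itemize}
One has $\dim\Po_q(2n+1)=(2n+1)\binom{2n}{n}a_{q,n}$. For $q=2$, these dimensions are $1$, $12$, $180$, $3640$, $94500$, and so on.

\section{Gr\"obner bases}

We show that the above relations form a Gr\"obner basis. Then we split the ternary operations into binary ones.

\subsection{An order on tree monomials}

We recall the terminology of \cite{DK}. A \emph{shuffle composite} $T(T_1,\ldots,T_m)$ of tree monomials is a composite in which the labels of each $T_j$ keep their relative order and the smallest labels of $T_1,\ldots,T_m$ increase. An order on the monomials of each arity is \emph{admissible} if it is total and shuffle composition is strictly increasing in each argument.

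A monomial $T'$ \emph{divides} $T$ if it occurs as a subtree of $T$, the inputs of the subtree being ranked by the smallest label above each of them. Given a set of relations stable under relabelling, a monomial is \emph{normal} if it is not divisible by the leading monomial of any relation. The relations form a \emph{Gr\"obner basis} when the normal monomials are a basis of the quotient operad.\\

Consider a free operad on finitely many operations without symmetry. Order the finite alphabet of pairs (operation, input of this operation). To the leaf $p$ of a monomial, associate the word $w_p$ read along the path from the root to $p$. We compare words first by length and then lexicographically. We compare two monomials of arity $m$ by the lexicographic order on $(w_1,\ldots,w_m)$. This is a variant of the path-lexicographic order of \cite{DK}.

\begin{lem}\label{order}
This order is admissible. Suppose that two monomials differ by the exchange of the labels of two leaves at different distances from the root. Then the greater monomial is the one in which the farther leaf has the smaller label.
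\end{lem}

\begin{proof}
The words $w_p$ determine the monomial, so the order is total. In a composite, the words are concatenated, and the order on words is compatible with concatenation on both sides.

Replace $T$ by a greater monomial in $T(T_1,\ldots,T_m)$, and let $j$ be the first leaf of $T$ whose word changes. By the shuffle condition, the first leaf of the composite whose word changes is the smallest leaf of $T_j$, and its word increases. If instead we replace some $T_j$ by a greater monomial, only the words of its leaves change, and these leaves keep their relative order. So the order is admissible.

For the last assertion, let $p<p'$ be the exchanged labels. The first word which differs is $w_p$, and it is longer when $p$ is on the farther leaf.
\end{proof}

\begin{pro}\label{grobner}
The relations {\rm(R1)}, {\rm(R2)} and {\rm(R3)} form a quadratic Gr\"obner basis of $\Po_q$.
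\end{pro}

\begin{proof}
The monomials which are not divisible by a monomial (R1) are the combs. By Lemma~\ref{order}, a comb is normal if and only if $v_1<\cdots<v_n$ and $u_s<u_{s+1}$ whenever $i_s=i_{s+1}$. Every class of combs contains exactly one such element.
\end{proof}

\begin{rem}
An operad with a quadratic Gr\"obner basis is Koszul (\emph{cf.} E. Hoffbeck \cite{Hoffbeck} and \cite{DK}). This gives a second proof that $\Po_q$ is Koszul.
\end{rem}

\subsection{A binary example}

Call a pair $(i,j)\in\{0,1,2\}^2$ \emph{mixed} if exactly one of $i$ and $j$ is $0$.

\begin{dei}[The operad $\Ro$]
The operad $\Ro$ has three binary generators $u\cdot_0x$, $u\cdot_1x$ and $u\cdot_2x$ without symmetry. Its relations are
\begin{itemize}
\item[(B1)] $(u\cdot_iv)\cdot_jx=0$, for all $i$ and $j$,
\item[(B2)] $u\cdot_i(v\cdot_jx)=0$, if $(i,j)$ is not mixed,
\item[(B3)] $u\cdot_i(v\cdot_j(u'\cdot_ix))=u'\cdot_i(v\cdot_j(u\cdot_ix))$, if $(i,j)$ is mixed.
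\end{itemize}
\end{dei}

\begin{pro}\label{binary}
These relations form a Gr\"obner basis of $\Ro$. The odd part of $f_\Ro(x)$ is $2f_{\Po_2}(x)-x$.
\end{pro}

\begin{proof}
The monomials which survive (B1) and (B2) are the
$$u_1\cdot_{i_1}(u_2\cdot_{i_2}\cdots(u_m\cdot_{i_m}x)\cdots)$$
in which every pair $(i_s,i_{s+1})$ is mixed. Relation (B3) preserves this set and its complement. On this set, it exchanges $u_s$ and $u_{s+2}$ when $i_s=i_{s+2}$. The classes under these exchanges form a basis of $\Ro$. By Lemma~\ref{order}, a monomial of this set is normal if and only if $u_s<u_{s+2}$ whenever $i_s=i_{s+2}$. So each class contains exactly one normal monomial.

Let $m=2n\ge2$. The index $0$ occupies either all the odd or all the even positions. In each of the two cases, rename $v_1,\ldots,v_n$ the variables in these positions. This identifies the normal monomials with the normal combs of $\Po_2$ of weight $n$. Hence $\dim\Ro(2n+1)=2\dim\Po_2(2n+1)$ for $n\ge1$.
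\end{proof}

\section{Sums of exponentials}

This section is independent of the previous ones. It contains the transcendence criterion.

\subsection{Two lemmas}

The first lemma is the classical uniqueness argument by the Cauchy transform.

\begin{lem}\label{unique}
Let $K\subset\CC$ be a countable compact set and let $(w_\sigma)_{\sigma\in K}$ be an absolutely summable family. If $\sum_\sigma w_\sigma e^{\sigma t}=0$ for all $t$, then every $w_\sigma$ is zero.
\end{lem}

\begin{proof}
The function $g(\zeta)=\sum_\sigma w_\sigma/(\zeta-\sigma)$ is holomorphic on $\CC\setminus K$, which is connected because $K$ is countable. The moments $\sum_\sigma w_\sigma\sigma^n$ vanish. So $g$ is zero near infinity, and therefore on all of $\CC\setminus K$.

Suppose that $\{\sigma:w_\sigma\ne0\}$ is not empty. Its closure is countable and compact, so it has an isolated point $\sigma_0$, and $w_{\sigma_0}\ne0$. The function $g(\zeta)-w_{\sigma_0}/(\zeta-\sigma_0)$ is then bounded near $\sigma_0$. This contradicts $g=0$.
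\end{proof}

\begin{dei}[Vanishing set]
A \emph{vanishing set} is an infinite subset $\Lambda$ of $\CC\setminus\{0\}$ which has only finitely many elements outside each neighbourhood of $0$.
\end{dei}

\begin{dei}[Rigid sequence]
A sequence $(\lambda_1,\ldots,\lambda_m)$ of distinct elements of $\Lambda$ is \emph{rigid} if, up to the order of the terms, $\lambda_1+\cdots+\lambda_m$ has no other expression as a sum of at most $m$ elements of $\Lambda$. Repeated terms and the empty sum are allowed in these expressions.
\end{dei}

The empty sequence is rigid.

\begin{lem}\label{rigid}
Let $\Lambda$ be a vanishing set and let $(\lambda_1,\ldots,\lambda_m)$ be rigid. Then $(\lambda_1,\ldots,\lambda_m,\lambda)$ is rigid for all but finitely many $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
Put $\sigma=\lambda_1+\cdots+\lambda_m$ and suppose the contrary. Then there is a sequence of distinct elements $\mu_n$ of $\Lambda\setminus\{\lambda_1,\ldots,\lambda_m\}$, with expressions
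$$\sigma+\mu_n=\nu_{0,n}+\cdots+\nu_{m,n},\qquad\nu_{i,n}\in\Lambda\cup\{0\},$$
whose terms are not a permutation of $\lambda_1,\ldots,\lambda_m,\mu_n$. We have $\mu_n\to0$. After passing to a subsequence, each sequence $(\nu_{i,n})_n$ either is constant or has nonzero terms tending to $0$. They are not all constant, since the $\mu_n$ are distinct.

Letting $n$ tend to infinity shows that the constant terms add up to $\sigma$. There are at most $m$ of them. By rigidity, they are exactly $\lambda_1,\ldots,\lambda_m$. The only remaining term must then be $\mu_n$, which is a contradiction.
\end{proof}

\subsection{Differential independence}

\begin{thm}\label{expsums}
Let $\Lambda_1,\ldots,\Lambda_r$ be pairwise disjoint vanishing sets, with union $\Lambda$. Let $(c_\lambda)_{\lambda\in\Lambda}$ be an absolutely summable family of nonzero complex numbers. Then the entire functions
$$g_j(t)=\sum_{\lambda\in\Lambda_j}c_\lambda e^{\lambda t},\qquad1\le j\le r,$$
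are differentially independent.
\end{thm}

\begin{proof}
Fix $N$ and put $J=(\CC^{N+1})^r$. Let $\mathbf g(t)\in J$ be the vector of the derivatives $g_j^{(i)}(t)$, for $0\le i\le N$. By (D1), it is enough to show that $W(\mathbf g(t))$ is not identically zero when $W$ is a polynomial on $J$ of degree $d\ge1$.

For $\lambda\in\Lambda_j$, let $\varepsilon_\lambda$ be the vector $(1,\lambda,\ldots,\lambda^N)$ placed in the $j^{\rm th}$ factor of $J$. These vectors are bounded and
$$\mathbf g(t)=\sum_{\lambda\in\Lambda}c_\lambda e^{\lambda t}\varepsilon_\lambda.$$
Each $\Lambda_j$ is infinite. So, by the Vandermonde determinant, the $\varepsilon_\lambda$ still span $J$ after finitely many of them are removed.

Let $K$ be the set of sums of $d$ elements of $\Lambda\cup\{0\}$. It is countable and compact. Expanding $W$, we get
$$W(\mathbf g(t))=\sum_{\sigma\in K}w_\sigma e^{\sigma t},\qquad\text{with}\quad\sum_\sigma|w_\sigma|<\infty.$$
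Let $\widetilde W$ be the symmetric $d$-linear form whose restriction to the diagonal is the degree $d$ part of $W$. It is not zero. If $(\lambda_1,\ldots,\lambda_d)$ is rigid in $\Lambda$ and has sum $\sigma$, then only its permutations contribute to $w_\sigma$, so that
\begin{equation}\label{coefficient}
w_\sigma=d!\,c_{\lambda_1}\cdots c_{\lambda_d}\,\widetilde W(\varepsilon_{\lambda_1},\ldots,\varepsilon_{\lambda_d}).
\end{equation}

We construct, by induction on $m\le d$, a rigid sequence $(\lambda_1,\ldots,\lambda_m)$ such that the $(d-m)$-linear form $\widetilde W(\varepsilon_{\lambda_1},\ldots,\varepsilon_{\lambda_m},-,\ldots,-)$ is not zero. The empty sequence does this for $m=0$. Suppose that it is done for some $m<d$. By Lemma~\ref{rigid}, all but finitely many $\lambda$ extend the sequence to a rigid one. The corresponding $\varepsilon_\lambda$ span $J$, so at least one of them leaves a nonzero form when it is inserted as the next argument.

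For $m=d$, formula~\eqref{coefficient} gives $w_\sigma\ne0$. We conclude with Lemma~\ref{unique}.
\end{proof}

\section{Poincar\'e series}

We now answer the questions (K) and (G). Then we treat binary operads with a quadratic Gr\"obner basis, and permutations.

\subsection{Differentially transcendental series}

For $q\ge2$ and $l\in\ZZ$, put
$$\rho_{q,l}=\log\frac q{q-1}+2\pi il\qquad\text{and}\qquad\omega_l=\frac{(4l+1)\pi}2.$$

\begin{lem}\label{poles}
For $n\ge1$, one has
$$\frac{a_{q,n}}{n!}=\frac1{q-1}\sum_{l\in\ZZ}\rho_{q,l}^{-n-1}\qquad\text{and}\qquad\frac{e_n}{n!}=2\sum_{l\in\ZZ}\omega_l^{-n-1}.$$
\end{lem}

\begin{proof}
The poles of the function $h(x)=1/(qe^{-x}-q+1)$ of \eqref{aq} are the $\rho_{q,l}$. They are simple, with residue $-1/(q-1)$. The function $h$ is bounded, uniformly in the positive integer $L$, on the squares
$$\max(|\mathrm{Re}\,x|,|\mathrm{Im}\,x|)=(2L+1)\pi.$$
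So the integral of $h(x)x^{-n-1}$ along these squares tends to $0$, and the residue theorem gives the first formula. The same argument, with the same squares, applies to $\sec x+\tan x$. Its poles are the $\omega_l$, and they are simple with residue $-2$.
\end{proof}

\begin{thm}[Differential transcendence]\label{main}
$ $
\begin{enumerate}
\item The operads $\Po_q$, for $q\ge2$, are finitely generated, Koszul, and have a quadratic Gr\"obner basis. Any finite number of their series $f_{\Po_q}(x)$ are differentially independent.
\item The operad $\Qo$ is Koszul and generated by one operation. Its series is differentially transcendental.
\item The operad $\Ro$ is generated by three binary operations and has a finite Gr\"obner basis in weights $2$ and $3$. Its series is differentially transcendental.
\end{enumerate}
\end{thm}

\begin{proof}
The algebraic assertions are Corollary~\ref{koszul} and Propositions~\ref{grobner} and~\ref{binary}. By Lemma~\ref{poles} and absolute convergence,
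$$F_q'(t)=\frac1{q-1}\sum_{l\in\ZZ}\rho_{q,l}^{-2}\,e^{t/\rho_{q,l}}\qquad\text{and}\qquad\Phi'(t)=2\sum_{l\in\ZZ}\omega_l^{-3}\,e^{t/\omega_l^2}.$$

The sets $\{1/\rho_{q,l}:l\in\ZZ\}$ are vanishing sets. They are pairwise disjoint, because the real part of $\rho_{q,l}$ determines $q$. Theorem~\ref{expsums} shows that the $F_q'$ are differentially independent. By (D2) and (D3), so are the series $xF_q(x^2)$. This proves (1).

The numbers $1/\omega_l^2$ are distinct and form a vanishing set, so (2) follows in the same way.

Finally, if $f_\Ro$ were differentially algebraic, its odd part would be too, by (D4). This contradicts (1) and Proposition~\ref{binary}.
\end{proof}

\begin{cor}
For $q\ge2$, the series of the Koszul dual $\Po_q^{\ac}$ is differentially transcendental.
\end{cor}

\begin{proof}
By \eqref{functional}, the compositional inverse of $f_{\Po_q}(x)$ is $g(x)=f_{\Po_q^{\ac}}(x,-1)$. The weight $n$ lies in arity $2n+1$, so $f_{\Po_q^{\ac}}(x)=-i\,g(ix)$. The result follows from (D4).
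\end{proof}

\subsection{Binary operads}

The next theorem shows that the arity in Theorem~\ref{main}~(1) and the weight in Theorem~\ref{main}~(3) are minimal. Its proof combines the removal of the smallest leaf, as in \cite{KP}, with the usual inclusion--exclusion on increasing runs (\emph{cf.} I. Goulden and D. Jackson \cite{GJ}).

\begin{thm}\label{positive}
Let $\Po$ be an operad generated by $\Po(2)$, with $\dim\Po(2)=p<\infty$. Suppose that $\Po$ has a quadratic Gr\"obner basis for some admissible order. Then $f_\Po(x)$ satisfies an algebraic differential equation of order at most $p^2+1$.
\end{thm}

\begin{proof}
Let $X$ be the chosen basis of $\Po(2)$. The tree monomials are the planar binary trees with vertices labelled by $X$ such that, at each vertex, the smallest leaf lies in the left branch. Define three matrices $U$, $D$ and $R$, indexed by $X$, with entries in $\{0,1\}$:
\begin{align*}
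U_{\beta\alpha}=1&\iff\alpha(\beta(1,2),3)\text{ is normal},\\
D_{\beta\alpha}=1&\iff\alpha(\beta(1,3),2)\text{ is normal},\\
R_{\alpha\beta}=1&\iff\alpha(1,\beta(2,3))\text{ is normal}.
\end{align*}
All the series below are exponential generating series by number of leaves. Let $y_\alpha$ count the normal monomials with root $\alpha$, so that $f_\Po=x+\sum_\alpha y_\alpha$. Say that a normal monomial \emph{fits} $\alpha$ if it is a leaf or if its root $\beta$ satisfies $R_{\alpha\beta}=1$. These monomials are counted by
$$z_\alpha=x+\sum_\beta R_{\alpha\beta}\,y_\beta.$$

Follow the path from the smallest leaf of a monomial to its root. Let $\alpha_1,\ldots,\alpha_s$ be the vertices of this path and $T_1,\ldots,T_s$ their right branches. The monomial is normal if and only if each $T_i$ is normal and fits $\alpha_i$, and each of the numbers
$$\chi_i=\begin{cases}U_{\alpha_i\alpha_{i+1}}&\text{if }\min T_i<\min T_{i+1},\\D_{\alpha_i\alpha_{i+1}}&\text{otherwise}\end{cases}$$
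is equal to $1$.

Consider the nonempty sequences $(\alpha_1,T_1),\ldots,(\alpha_s,T_s)$ in which each $T_i$ is normal and fits $\alpha_i$, with $\alpha_1=\alpha$ and $\alpha_s=\beta$. Let $H_{\alpha\beta}$ count them with the coefficient $\prod_i\chi_i$. Removing the smallest leaf gives
$$y_\beta'=\sum_\alpha H_{\alpha\beta}.$$

Put $M=U-D$. Let $G_{\alpha\beta}$ count the sequences which moreover satisfy $\min T_1<\cdots<\min T_s$, with the coefficient $\prod_iM_{\alpha_i\alpha_{i+1}}$. We have $G(0)=0$. Write
$$\chi_i=D_{\alpha_i\alpha_{i+1}}+M_{\alpha_i\alpha_{i+1}}\,\mathbf 1_{\min T_i<\min T_{i+1}}$$
and expand the product. The factors $D$ cut the sequence into increasing runs, with no condition relating the labels of different runs. Therefore
$$H=G+GDG+GDGDG+\cdots=G(I-DG)^{-1}.$$
In a sequence counted by $G$, the smallest label belongs to $T_1$. This gives
$$G'=\mathrm{diag}(z_\alpha')\,(I+MG).$$

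Let $\mathbb K$ be the field generated over $\mathbb Q$ by the $p^2$ entries of $G$. The above formulas show successively that $\mathbb K$ contains the entries of $H$, the $y_\beta'$, the $z_\alpha'$ and the entries of $G'$. So $\mathbb K$ is stable under derivation and contains $f_\Po'$. Its transcendence degree is at most $p^2$. Hence $f_\Po',\ldots,f_\Po^{(p^2+1)}$ are algebraically dependent.
\end{proof}

\begin{rem}
We do not decide (K) for binary Koszul operads without a quadratic Gr\"obner basis, nor for non-symmetric operads. The binary case contains a weak form of the conjecture of Polishchuk and Positselski. Indeed, let $C$ be a Koszul algebra with Hilbert series $h_C$, placed in arity $0$, and let $T$ be the free twisted algebra on one generator of arity $1$. Then $\Oo(C\odot T)$ is a binary Koszul operad with series $x\,h_C(x)$.
\end{rem}

\subsection{Consecutive patterns}

A permutation \emph{avoids} a consecutive pattern $\pi\in\Sy_m$ if no $m$ adjacent entries are in the same relative order as $\pi$. S. Elizalde and M. Noy \cite{EN} found linear differential equations for the reciprocals of many of the resulting series. N. Beaton, A. Conway and A. Guttmann \cite{BCG} showed that such a linear equation does not always exist. For finite sets of patterns, we can exclude nonlinear equations as well.

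Let $\Pi$ be the complement in $\Sy_6$ of the set of permutations $\pi$ such that one of the triples $(\pi_1,\pi_3,\pi_5)$ and $(\pi_2,\pi_4,\pi_6)$ is increasing and the other one is not monotone.

\begin{cor}
The exponential generating series of the permutations which avoid all the consecutive patterns of $\Pi$ is differentially transcendental.
\end{cor}

\begin{proof}
Let $n\ge3$. A permutation $\sigma\in\Sy_{2n}$ avoids $\Pi$ if and only if the triples $(\sigma_i,\sigma_{i+2},\sigma_{i+4})$ are, as $i$ grows, alternately increasing and non-monotone. This means that the entries in the positions of one parity increase, while the other entries form an alternating sequence.

There are $2e_n$ alternating permutations of $n$ letters, counting both types. So there are $4\binom{2n}ne_n$ such permutations $\sigma$. Up to a polynomial, the even part of the series is therefore $4\Psi(x^2)$, with $\Psi(t)=\sum_ne_nt^n/n!^2$. Lemma~\ref{poles} gives
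$$\Psi'(t)=2\sum_{l\in\ZZ}\omega_l^{-2}\,e^{t/\omega_l}.$$
The result follows from Theorem~\ref{expsums} and from (D2), (D3) and (D4).
\end{proof}

\end{document}
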